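\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Lz}{\mathcal L_0}
\newcommand{\fl}{(-\Delta)^{\sigma/2}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\textbf{Interior $L^p$ estimates for nonlocal Bellman equations with data bounded on one side}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a viscosity solution of a Bellman equation $\inf_\alpha L_\alpha u=f$ of order $\sigma\in(0,2)$. The kernels are even, uniformly elliptic, measurable in the increment variable and square-Dini continuous in $x$. We prove that, for every $1<p<\infty$,
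$$
\|\fl u\|_{L^p(B_1)}\le C\bigl(\|f^-\|_{L^p(B_2)}+\|f^+\|_{L^\infty(B_2)}+\|u\|_{L^1_\sigma}\bigr).
$$
The square-Dini condition is necessary, and the norm of $f^+$ cannot be replaced by any $L^P$ norm with $P<\infty$. For data unbounded on both sides, the estimate holds with a maximal function built from barriers, which is optimal for operators of Pucci type. For those operators any modulus of continuity is enough, although this is false for linear equations.
\end{abstract}

\section{Introduction}
Fix $n\ge1$ and $0<\sigma<2$, and write $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$. This paper concerns the Bellman equation
\begin{equation}
Iu:=\inf_{\alpha\in\mathcal A}L_\alpha u=f\quad\text{in }B_2,\qquad L_\alpha u(x)=\frac12\int_{\R^n}\delta u(x,y)K_\alpha(x,y)\,dy.\tag{1.1}
\end{equation}
The kernels are even and measurable in $y$. For $\alpha\in\mathcal A$, $x,x'\in B_2$ and $y\ne0$ they satisfy
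\begin{gather}
\lambda|y|^{-n-\sigma}\le K_\alpha(x,y)\le\Lambda|y|^{-n-\sigma},\tag{1.2}\\
|K_\alpha(x,y)-K_\alpha(x',y)|\le\Lambda\,\omega(|x-x'|)\,|y|^{-n-\sigma},\tag{1.3}
\end{gather}
where $0<\lambda\le\Lambda$ and $\omega:[0,\infty)\to[0,1]$ is nondecreasing with $\omega(0+)=0$. The fractional Laplacian $-\fl$ is the operator with kernel $c_{n,\sigma}|y|^{-n-\sigma}$. We also set
$$
\D u(x)=\frac12\int_{\R^n}\frac{|\delta u(x,y)|}{|y|^{n+\sigma}}\,dy,\qquad \|u\|_{L^1_\sigma}=\int_{\R^n}\frac{|u(x)|}{(1+|x|)^{n+\sigma}}\,dx.
$$

The H\"older theory of (1.1) is well developed. It is due to Caffarelli and Silvestre \cite{CS09,CS11}, Jin and Xiong \cite{JX}, and, for rough kernels, Serra \cite{Serra} and Dong and Zhang \cite{DZ}. The last paper also contains estimates of H\"older--Zygmund order $\sigma$ for bounded data and translation-invariant kernels. In the second-order case these results are complemented by the $W^{2,p}$ estimate of Caffarelli \cite{Caf}, which Escauriaza \cite{Esc} extended to $p>n-\eps$. The question is what form that estimate takes for (1.1).

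For a single linear operator the answer is known. Dong and Kim \cite{DK} treated translation-invariant kernels, and Dong, Jung and Kim \cite{DJK23} treated H\"older dependence on $x$. Liu \cite{Liu} showed that continuity in $x$ is insufficient, by an example with $\omega(r)\sim(\log(1/r))^{-1/2}$. Ryu \cite{Ryu} obtained the estimates under a Dini condition. Dong, Jung and Kim \cite{DJK26} identified the exact condition on $\omega$ as
\begin{equation}
\int_0^1\frac{\omega(r)^2}{r}\,dr<\infty.\tag{1.4}
\end{equation}

For nonlinear equations, the Sobolev estimates of Yu \cite{Yu} and Kitano \cite{Kit} rest on an integral Aleksandrov--Bakelman--Pucci (ABP) estimate. They therefore require the special homogeneous kernels of Guillen and Schwab \cite{GS}. Jiang and Xu \cite{JiXu} proved that no integral ABP estimate holds under (1.2), so this route is closed for general kernels. We know of no $L^p$ estimate of order $\sigma$ with unbounded data in the general class, even for the extremal operator.

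We show that the failure of the ABP estimate affects only one sign of $f$. For the other sign, the Calder\'on--Zygmund estimate holds in the whole range $1<p<\infty$, under the same condition (1.4) as in the linear case.

\begin{theorem}
Let $1<p<\infty$ and assume (1.2)--(1.4). Let $f\in C(B_2)$, and let $u\in C(B_2)\cap L^1_\sigma$ be a viscosity solution of (1.1). Then $\fl u\in L^p(B_1)$ and
$$
\|\fl u\|_{L^p(B_1)}\le C\bigl(\|f^-\|_{L^p(B_2)}+\|f^+\|_{L^\infty(B_2)}+\|u\|_{L^1_\sigma}\bigr),
$$
where $C$ depends only on $n,\sigma,p,\lambda,\Lambda,\omega$.
\end{theorem}

This is a special case of an estimate with no restriction on the sign. For a ball $B=B_r(z)\subset B_2$ with $r\le1$, and for $x\in B_2$, put
$$
\N_Bf=\inf\bigl\{r^{-n-\sigma}\|\psi\|_{L^1(\R^n)}:\psi\in C_c^2(\R^n),\ I\psi\ge f\text{ in }B\bigr\},\qquad \N f(x)=\sup_{B\ni x}\N_Bf.
$$
Thus $\N f$ measures the size of barriers, and no derivative of the barrier is measured. Taking for $-\psi$ a multiple of a cutoff function equal to $1$ on $B$ gives
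\begin{equation}
\N f\le C\|f^+\|_{L^\infty(B_2)}.\tag{1.5}
\end{equation}
We say that $I$ is of \emph{Pucci type} if, for some $\lambda_0<\Lambda_0$, the family $\{K_\alpha\}$ contains every even kernel $K(y)$ with $\lambda_0\le|y|^{n+\sigma}K(y)\le\Lambda_0$. An example is
$$
Iu(x)=\frac12\int_{\R^n}\frac{\lambda(x,y)(\delta u(x,y))^+-\Lambda(x,y)(\delta u(x,y))^-}{|y|^{n+\sigma}}\,dy,
$$
with $\lambda\le\lambda(x,y)\le\lambda_0<\Lambda_0\le\Lambda(x,y)\le\Lambda$ even in $y$ and uniformly continuous in $x$.

\begin{theorem}
Let $1<p<\infty$ and assume (1.2)--(1.3). Assume either that (1.4) holds or that $I$ is of Pucci type. Let $f,h\in C(B_2)$ with $h\ge0$, and let $u\in C(B_2)\cap L^1_\sigma$ satisfy $-h\le Iu\le f$ in $B_2$ in the viscosity sense. Then
\begin{equation}
\|\fl u\|_{L^p(B_1)}\le C\bigl(\|h\|_{L^p(B_2)}+\|\N f\|_{L^p(B_2)}+\|u\|_{L^1_\sigma}\bigr).\tag{1.6}
\end{equation}
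If $I$ is of Pucci type, the same bound holds for $\|\D u\|_{L^p(B_1)}$. Conversely, for $u\in C_c^2(\R^n)$,
\begin{equation}
\|Iu\|_{L^p(B_2)}+\|\N(Iu)\|_{L^p(B_2)}\le C\bigl(\|\D u\|_{L^p(\R^n)}+\|u\|_{L^1(\R^n)}\bigr).\tag{1.7}
\end{equation}
The constants depend only on $n,\sigma,p,\lambda,\Lambda,\omega$ and, in the Pucci case, on $\lambda_0,\Lambda_0$.
\end{theorem}

By (1.7), the term $\N f$ is the right one for operators of Pucci type. For these operators mere continuity in $x$ suffices, so the obstruction found in \cite{Liu} disappears. For general families, neither hypothesis of Theorem~1.1 can be weakened.

\begin{theorem}
Let $1<p\le P<\infty$.

\emph{(a)} Let $\omega$ be concave and violate (1.4). There are a linear operator $L$ satisfying (1.2)--(1.3), with kernel smooth in $y\ne0$, and smooth functions $u_m$ such that
$$
Lu_m\le1,\qquad \|u_m\|_{L^\infty(\R^n)}+\|Lu_m\|_{L^P(B_2)}\le C,\qquad \|\fl u_m\|_{L^p(B_1)}\to\infty.
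$$

\emph{(b)} There are translation-invariant Bellman operators $I_m$, with smooth kernels and common ellipticity constants, and smooth functions $u_m$ such that
$$
\|u_m\|_{L^\infty(\R^n)}+\|I_mu_m\|_{L^P(B_2)}\le C,\qquad \|\fl u_m\|_{L^p(B_1)}\to\infty.
$$
\end{theorem}

Part (a) adds the one-sided bound to the examples of \cite{Liu,DJK26}. Part (b) is the phenomenon of \cite{JiXu} in Bellman form, and is included for completeness. We do not treat $p=1$, and our constants are not claimed to be uniform as $\sigma\to2$.

The proof follows the perturbation scheme of \cite{Caf}, combined with sharp function estimates as in Krylov \cite{Kry} and \cite{DK}. The new step is an approximation argument that uses no ABP estimate. Suppose that $-h\le Iu\le0$ with $h$ small in $L^1$. By concavity, a mollification of $u$ is a subsolution up to a uniformly small error. By the local maximum principle of \cite{CS11}, it lies below the supersolution $u$ up to a small error. An exact solution can then be trapped between the two functions, and it is close to $u$ in $L^1$.

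Section~2 collects preliminary estimates, and Section~3 contains the approximation argument. In Section~4 we apply it at all small scales. Theorems~1.1 and~1.2 are proved in Section~5, and Theorem~1.3 in Section~6. The letter $C$ stands for constants with the dependence stated in Theorem~1.2; any further dependence is shown by subscripts.

\section{Preliminary estimates}

Let $\Lz$ be the class of translation-invariant operators satisfying (1.2), and let $\M^+$ and $\M^-$ be the supremum and the infimum over $\Lz$. Inequalities for nonsmooth functions are meant in the viscosity sense of \cite{CS09}.

We write $\|\cdot\|_s$ and $\|\cdot\|_{\sigma,s}$ for the norms of $L^s(\R^n)$ and of the Bessel potential space $H^{\sigma,s}(\R^n)$. The Hardy--Littlewood maximal operator is $M$, and $M_qg=(M|g|^q)^{1/q}$. We put
$$
\osc(g;B)=\inf_{a\in\R}\frac1{|B|}\int_B|g-a|.
$$
For $a<b$, let $\chi_{a,b}\in C_c^\infty(B_b)$ take values in $[0,1]$ and equal $1$ on $B_a$. Fix a radial $\rho\in C_c^\infty(B_{1/4})$ with $\rho\ge0$ and $\int\rho=1$, and set $\rho_t=t^{-n}\rho(\cdot/t)$.

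We use four known results. They hold for a small $\gamma=\gamma(n,\sigma,\lambda,\Lambda)>0$, which we fix so that also $4\gamma<\min\{\sigma,1\}$ and $\sigma+\gamma\in(0,2)\setminus\{1\}$.

\begin{itemize}
\item[(A)] If $L\in\Lz$, $1<s<\infty$ and $z\in H^{\sigma,s}$, then $\|Lz\|_s\le C_s\|z\|_{\sigma,s}$ and $\|\fl z\|_s\le C_s\|Lz\|_s$ \cite[Theorem~2.1]{DK}.

\item[(B)] Let $z\in C(B_1)\cap L^1_\sigma$ and $a\ge0$. If $\M^+z\ge-a$ in $B_1$, then $\sup_{B_{1/2}}z\le C(\|z\|_{L^1_\sigma}+a)$ \cite[Theorem~5.1]{CS11}. If also $\M^-z\le a$ in $B_1$, the same bound holds for $\|z\|_{C^{4\gamma}(B_{1/2})}$ (apply \cite[Theorem~12.1]{CS09} after a cutoff).

\item[(C)] If $z\in C(\R^n)$ vanishes outside $B_1$ and satisfies both inequalities in (B), then $\|z\|_{C^\gamma(\R^n)}\le Ca$. This follows from (B) and the barrier $(x_n^+)^\beta$; see \cite[Section~2]{DZ}.

\item[(D)] Let $L_\alpha\in\Lz$, $\sup_\alpha\|c_\alpha\|_{C^\gamma(B_1)}<\infty$ and $W\in C^\gamma(\R^n)$. There is $X\in C(\R^n)\cap C^{\sigma+\gamma}_{\rm loc}(B_1)$ with $\inf_\alpha(L_\alpha X+c_\alpha)=0$ in $B_1$ and $X=W$ outside $B_1$ \cite[Theorem~1.3]{Serra}. For $r<1$, by the stationary case of \cite[Theorem~1.1]{DZ},
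$$
\|X\|_{C^{\sigma+\gamma}(B_r)}\le C_r\Bigl(\|X\|_{C^\gamma(\R^n)}+\sup_\alpha[c_\alpha]_{C^\gamma(B_1)}\Bigr).
$$
\end{itemize}
By scaling and covering, (B)--(D) apply to other balls. Note that only the seminorms of the $c_\alpha$ appear in the last estimate. Functions of class $C^{\sigma+\gamma}$ may be subtracted in viscosity inequalities, as one sees by mollifying them.

Define
$$
\|z\|_*=\|z\|_1+\sup_{e\ne0}|e|^{-\gamma}\|z(\cdot+e)-z\|_1.
$$
If $z$ vanishes in $B_b$, $a<b\le4$ and $L\in\Lz$, then directly from the definitions
\begin{equation}
\sup_{B_a}\D z\le C(b-a)^{-n-\sigma}\|z\|_{L^1_\sigma},\qquad [Lz]_{C^\gamma(B_a)}\le C_{a,b}\|z\|_*.\tag{2.1}
\end{equation}

\begin{lemma}
Let $z\in C(\R^n)\cap L^1(\R^n)$.

\emph{(i)} If $\mu\in\R$ and $\M^+z\ge\mu$ in $B_{1/2}$, then $\mu\le C\|z\|_1$.

\emph{(ii)} Let $r\le1/2$ and $a\ge0$. If $\M^+z\ge-a$ in $B_r$, $z\le a$ in $B_{3/4}\setminus B_r$, and $\|z\|_{L^1(\R^n\setminus B_{3/4})}\le a$, then $z\le Ca$ in $B_{3/4}$.
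\end{lemma}

\begin{proof}
(i) Assume $\mu>0$. Let $\zeta=\chi_{r,2r}$ and $t=\mu/\|\M^-\zeta\|_\infty$. Then $\M^+(z+t\zeta)\ge0$, so (B) gives $z+t\le C\|z\|_1+Ctr^n$ in $B_r$. Fix $r\le1/4$ with $Cr^n\le1/2$, and average over $B_r$.

(ii) If $t=\max_{\overline B_{3/4}}z>a$, the maximum is attained in $B_r$. Testing there with the constant $t$ gives $-a\le Ca-t/C$.
\end{proof}

Let $\varphi$ be a radial Schwartz function with $\widehat\varphi=1$ on $B_1$ and $\supp\widehat\varphi\subset B_2$. Let $P_k$ be convolution with $2^{kn}\varphi(2^k\cdot)$, and set $\Delta_0=P_0$ and $\Delta_k=P_k-P_{k-1}$ for $k\ge1$. The Littlewood--Paley theorem and the vector-valued maximal inequality \cite{Gra} give, for $1<s<\infty$,
\begin{equation}
\|z\|_{\sigma,s}\approx\Bigl\|\Bigl(\sum_k4^{k\sigma}|\Delta_kz|^2\Bigr)^{1/2}\Bigr\|_s\approx\Bigl\|\Bigl(\sum_k4^{k\sigma}(M\Delta_kz)^2\Bigr)^{1/2}\Bigr\|_s.\tag{2.2}
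\end{equation}
Suppose that $z$ is bounded and has spectrum in $\overline B_{2^{k+1}}$, with $k\in\mathbb Z$. Then $z=P_{k+1}z$. Since $\D(D^l\varphi)(x)\le C(1+|x|)^{-n-\sigma}$, we obtain
\begin{equation}
|D^lz(x)|+2^{-k\sigma}\D(D^lz)(x)\le C2^{kl}Mz(x_0)\quad\text{if }|x-x_0|\le2^{1-k},\ l\le2.\tag{2.3}
\end{equation}

\begin{lemma}
There is $N_0=N_0(n,\sigma)$ such that, for $L\in\Lz$, $1<s<\infty$, $0<\eta<1$ and $\|\zeta\|_{C^2}\ge1$,
$$
\|L(\zeta z)-\zeta Lz\|_s\le\eta\|z\|_{\sigma,s}+C_s\bigl(\|\zeta\|_{C^2}/\eta\bigr)^{N_0}\|z\|_1.
$$
\end{lemma}

\begin{proof}
The commutator equals $zL\zeta+\int(\zeta(\cdot+y)-\zeta)(z(\cdot+y)-z)K(y)\,dy$. We have $\|z(\cdot+y)-z\|_s\le C\min\{1,|y|^{\sigma/2}\}\|z\|_{\sigma/2,s}$ and $1+\sigma/2>\sigma$. Hence its norm is at most $C\|\zeta\|_{C^2}\|z\|_{\sigma/2,s}$. Splitting $z=(z-P_kz)+P_kz$ gives
$$
\|z\|_{\sigma/2,s}\le C2^{-k\sigma/2}\|z\|_{\sigma,s}+C2^{k(n+\sigma)}\|z\|_1.
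$$
Choose $k$ so that the first term contributes at most $\eta\|z\|_{\sigma,s}$.
\end{proof}

The next lemma is contained in \cite[Theorem~2.4]{DJK26}. We repeat its proof, which is of the type introduced by Coifman and Meyer \cite{CM}.

\begin{lemma}
Let $Tz=\frac12\int\delta z(x,y)\Gamma(x,y)\,dy$. Suppose that $\omega_1$ is nondecreasing and that, for all $x,x'\in\R^n$,
$$
|\Gamma(x,y)|\le\omega_1(1)|y|^{-n-\sigma},\qquad|\Gamma(x,y)-\Gamma(x',y)|\le\omega_1(|x-x'|)|y|^{-n-\sigma}.
$$
Then $\|Tz\|_s\le C_s\bigl(\sum_{k\ge0}\omega_1(2^{-k})^2\bigr)^{1/2}\|z\|_{\sigma,s}$ for $1<s<\infty$ and $z\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Let $T_k$ have kernel $P_{k-4}\Gamma(\cdot,y)$. Subdividing a segment shows that $\omega_1(|x-x'|)$ may be replaced by $(1+2^k|x-x'|)\omega_1(2^{-k})$ in the hypothesis. So (2.3) gives
$$
|(T-T_k)\Delta_kz|\le C\omega_1(2^{-k})2^{k\sigma}M\Delta_kz,\qquad|T_k\Delta_kz|\le C\omega_1(1)2^{k\sigma}M\Delta_kz.
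$$
Sum the first terms by the Cauchy--Schwarz inequality. For $k\ge1$ the second terms have spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, so the norm of their sum is controlled by their square function. Now apply (2.2).
\end{proof}

\begin{lemma}
Let $L$ have a kernel satisfying (1.2) and $|K(x,y)-K(0,y)|\le\tau|y|^{-n-\sigma}$ for $x\in B_1$, where $0\le\tau\le\Lambda$. Suppose that $\|w\|_{C^\gamma(\R^n)}\le1$, $[\phi]_{C^\gamma(B_1)}\le1$, and $Lw\ge\phi$ in $B_1$. Then
$$
L(w*\rho)(0)\ge\int\rho\phi-C\tau^{\gamma/3}.
$$
\end{lemma}

\begin{proof}
Let $L^0$ have kernel $K(0,y)$. For $0<\nu\le1/10$, consider the sup-convolution
$$
W(x)=\max_z\bigl(w(z)-\nu^{-2}|x-z|^2\bigr).
$$
A maximizer $z$ satisfies $|x-z|\le2\nu$, so $0\le W-w\le C\nu^\gamma$. Moreover,
$$
\delta W(x,y)\ge\delta w(z,y),\qquad(\delta W(x,y))^-\le C\nu^{-2}\min\{1,|y|^2\}.
$$
Use $|\delta W|=\delta W+2(\delta W)^-$ and $\int\rho\,\delta W\,dx=\int W\delta\rho\,dx$. This gives $\int\rho\,\D W\le C\nu^{-2}$.

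Let $x\in B_{1/4}$ with $\D W(x)<\infty$. A paraboloid touches $w$ from above at $z$. Testing with it in $B_r(z)$ gives
$$
\frac12\int_{|y|>r}\delta W(x,y)K(z,y)\,dy\ge\phi(z)-C_\nu r^{2-\sigma}.
$$
Letting $r\to0$, we find $L^0W(x)+\tau\D W(x)\ge\phi(x)-C\nu^\gamma$. Integrate against $\rho$, and use $\int\rho L^0W=\int WL^0\rho$. The result is
$$
L(w*\rho)(0)=\int wL^0\rho\ge\int\rho\phi-C(\nu^\gamma+\tau\nu^{-2}).
$$
Take $\nu=\min\{\tau^{1/3},1/10\}$, or let $\nu\to0$ if $\tau=0$.
\end{proof}

For $\tau=0$ the same proof works with any continuous $\phi$. It gives the standard fact that viscosity inequalities for $L\in\Lz$ may be mollified.

\section{Approximation by exact solutions}

In this section $1<q<\infty$ is fixed and constants may depend on it. We write $L^0_\alpha$ for the operator with kernel $K_\alpha(0,y)$. In the following statement, the subsolution property is assumed only in an $L^1$ sense, while the supersolution property is pointwise.

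\begin{proposition}
For each $0<\theta\le1/100$ there are a dyadic number $\eps\in(0,\theta)$ and $\tau>0$ with the following property. Let the kernels satisfy (1.2) and
$$
|K_\alpha(x,y)-K_\alpha(0,y)|\le\tau|y|^{-n-\sigma}\quad\text{for }x\in B_1.
$$
Let $0<t\le\theta$ and $v=w+R$, where $w\in C_c(B_4)$ and $R$ is bounded, continuous, and smooth in $B_3$. Let $\widetilde w\in C_c(\R^n)$ satisfy $\|\widetilde w-w\|_1\le\tau$. Assume that
\begin{gather}
\|w\|_*\le1,\qquad\|w*\rho_t\|_{\sigma,q}\le1,\qquad[LR]_{C^\gamma(B_2)}\le1\ \text{ for all }L\in\Lz,\tag{3.1}\\
\int_{B_1}\bigl(L^0_\alpha(v*\rho_{t'})\bigr)^-\le\tau\quad\text{for all }\alpha\text{ and }t'\in\{t,\eps t\},\tag{3.2}\\
\inf_\alpha\bigl(L_\alpha\widetilde w+L^0_\alpha R\bigr)\le\tau\quad\text{in }B_1.\tag{3.3}
\end{gather}
Then $\osc\bigl(\fl(v*\rho_t);B_\theta\bigr)\le C\theta^{\gamma/2}$, with $C$ independent of $\theta$.
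\end{proposition}

\begin{proof}
We take $\eps$ small in terms of $\theta$, and then $\tau\le\eps^{n+\gamma}$ small in terms of $\eps$. Put $c_\alpha=L^0_\alpha R$ and $Fz=\inf_\alpha(L^0_\alpha z+c_\alpha)$.

\medskip
\noindent\textbf{Step 1: A subsolution below $\widetilde w$.}
Let $W=w*\rho_{\eps t}*\rho_\eps$. Then $\|W\|_{C^2}\le C_\eps$ and $\|W-w\|_1\le C\eps^\gamma$. By (3.1) and (3.2), in $B_{7/8}$,
$$
L^0_\alpha W+c_\alpha\ge\rho_\eps*L^0_\alpha(v*\rho_{\eps t})-\eps^\gamma\ge-C\tau\eps^{-n}-\eps^\gamma.
$$
Also $|L_\alpha W-L^0_\alpha W|\le C_\eps\tau$. For small $\tau$ it follows that
\begin{equation}
FW\ge-2\eps^\gamma,\qquad\inf_\alpha(L_\alpha W+c_\alpha)\ge-3\eps^\gamma\qquad\text{in }B_{7/8}.\tag{3.4}
\end{equation}
Together with (3.3), this gives $\M^+(W-\widetilde w)\ge-4\eps^\gamma$ in $B_{7/8}$. Hence (B) yields
\begin{equation}
W\le\widetilde w+C\eps^\gamma\quad\text{in }B_{3/4}.\tag{3.5}
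\end{equation}
Let $\mu=\inf_\alpha c_\alpha(0)$. By (3.4) and (3.3), $\M^+W\ge-\mu-C$ and $\M^+(-\widetilde w)\ge\mu-C$ in $B_{1/2}$. Lemma~2.1(i) gives $|\mu|\le C$, and so
\begin{equation}
\bigl|\inf_\alpha c_\alpha\bigr|\le C\quad\text{in }B_1.\tag{3.6}
\end{equation}

\medskip
\noindent\textbf{Step 2: A solution between $W$ and $\widetilde w$.}
By (D), let $X$ solve $FX=0$ in $B_{1/2}$ with $X=W$ outside. By (3.4), $\M^+(W-X)\ge-2\eps^\gamma$ in $B_{1/2}$. So $W\le X+C\eps^\gamma$ by Lemma~2.1(ii).

By (3.6), $|FW|\le C_\eps$. Thus (C) gives $\|X-W\|_{C^\gamma(\R^n)}\le C_\eps$. Choose $r=r(\eps)<1/2$ so that $|X-W|\le\eps^\gamma$ outside $B_r$. By (D), $\D X\le C_\eps$ in $B_r$. For small $\tau$ we therefore have $\inf_\alpha(L_\alpha X+c_\alpha)\ge-\eps^\gamma$ in $B_r$, and (3.3) gives
$$
\M^+(X-\widetilde w)\ge-2\eps^\gamma\quad\text{in }B_r.
$$
By (3.5), $X-\widetilde w\le C\eps^\gamma$ in $B_{3/4}\setminus B_r$. The $L^1$ norm of $X-\widetilde w$ outside $B_{3/4}$ is at most $C\eps^\gamma$. Lemma~2.1(ii) now shows that
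$$
W-C\eps^\gamma\le X\le\widetilde w+C\eps^\gamma\quad\text{in }B_{1/2}.
$$
Consequently,
\begin{equation}
\|X-w\|_1\le C\eps^\gamma.\tag{3.7}
\end{equation}

\medskip
\noindent\textbf{Step 3: Bounds independent of $\eps$.}
Let $\chi=\chi_{1/3,2/5}$. By (3.6), (3.7) and (B), $\|\chi X\|_{C^\gamma(\R^n)}\le C$. Put
$$
R'=R+(1-\chi)w,\qquad F'z=\inf_\alpha\bigl(L^0_\alpha z+L^0_\alpha R'\bigr).
$$
By (2.1), $[LR']_{C^\gamma(B_{1/4})}\le C$ for all $L\in\Lz$. The function $(\chi X+R')-(X+R)$ equals $(1-\chi)(w-X)$. So (2.1) and (3.7) give $|F'(\chi X)|\le C\eps^\gamma$ in $B_{1/4}$.

Let $Y$ solve $F'Y=0$ in $B_{1/4}$ with $Y=\chi X$ outside. By (C), $\|Y-\chi X\|_{C^\gamma(\R^n)}\le C\eps^\gamma$. By (D), $\|Y\|_{C^{\sigma+\gamma}(B_{1/8})}\le C$. Operators in $\Lz$ map $C^{\sigma+\gamma}(B_{1/8})\cap C^\gamma(\R^n)$ boundedly to $C^\gamma(B_{1/16})$. Hence $S=Y+R'$ satisfies
\begin{equation}
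\inf_\alpha L^0_\alpha S(0)=0,\qquad\sup_{L\in\Lz}[LS]_{C^\gamma(B_{1/16})}\le C,\qquad\|v-S\|_1\le C\eps^\gamma.\tag{3.8}
\end{equation}

\medskip
\noindent\textbf{Step 4: Closeness at order $\sigma$.}
Let $z=\chi_{1/32,1/16}\cdot((v-S)*\rho_t)$. Since $v-S=w-Y$ in $B_{1/3}$, we have $\|z\|_{\sigma,q}\le C$ and $\|z\|_1\le C\eps^\gamma$. By (2.1) and (3.8), for every $L\in\Lz$,
\begin{equation}
|L(v*\rho_t)-Lz-LS(0)|\le C\theta^\gamma\quad\text{in }B_{2\theta}.\tag{3.9}
\end{equation}
Choose $\alpha$ with $L^0_\alpha S(0)\le\theta^\gamma$. Then $(L^0_\alpha z)^-\le(L^0_\alpha(v*\rho_t))^-+C\theta^\gamma$ in $B_{2\theta}$. With $\zeta=\chi_{\theta,2\theta}$, assumption (3.2) gives
$$
\int\zeta|L^0_\alpha z|=\int zL^0_\alpha\zeta+2\int\zeta(L^0_\alpha z)^-\le C_\theta\eps^\gamma+2\tau+C\theta^{n+\gamma}\le C\theta^{n+\gamma}.
$$
On the other hand, $\|\zeta L^0_\alpha z\|_q\le C$ by (A). Define $\vartheta\in(0,1)$ and $s\in(1,q)$ by
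$$
(1-\vartheta)(n+\gamma)=n+\gamma/2,\qquad1/s=1-\vartheta+\vartheta/q.
$$
H\"older's inequality gives $\|\zeta L^0_\alpha z\|_s\le C\theta^{n+\gamma/2}$. Since $z$ is supported in $B_1$, also $\|z\|_{\sigma,s}\le C$. Apply (A) to $\zeta z$, and use Lemma~2.2 twice with $\eta=\theta^{n+\gamma}$. For small $\eps$ we obtain
$$
\|\zeta\fl z\|_s\le C\|\zeta L^0_\alpha z\|_s+C\theta^{n+\gamma}+C_\theta\eps^\gamma\le C\theta^{n+\gamma/2}.
$$
Thus the mean of $|\fl z|$ over $B_\theta$ is at most $C\theta^{\gamma/2}$. The conclusion follows from (3.9), because a fixed multiple of $-\fl$ belongs to $\Lz$.
\end{proof}

\section{Estimates at small scales}

Fix $q=(1+p)/2$, and let $v\in C_c^{4\gamma}(\R^n)$. We do not yet know that $v\in H^{\sigma,p}$, so we use quantities in which the frequencies above $2^j$ are damped. For $j\ge0$, set
$$
V_j=v*\rho_{2^{-j}},\qquad g_j=\fl V_j,\qquad a_j=2^{j\sigma}M\Delta_jv,
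$$
$$
G_j=\Bigl(\sum_{k\ge0}4^{-(\sigma-2\gamma)(k-j)^+}a_k^2\Bigr)^{1/2},\qquad U_j=U_j(v)=\sup_{k\ge j}2^{-(\sigma-3\gamma)(k-j)}\|V_k\|_{\sigma,p}.
$$
The functions $G_j$ increase with $j$. They are lower semicontinuous, so $G_j\le M_qG_j$ everywhere. Also,
\begin{equation}
U_j\le C2^{j\sigma}\|v\|_{3\gamma,p}<\infty,\qquad U_i\le2^{(\sigma-3\gamma)(i-j)}U_j\quad(i\ge j).\tag{4.1}
\end{equation}
Since $\widehat\rho\ge\cos1$ on $B_4$, we have $\|P_{k+1}v\|_{\sigma,p}\le C\|V_k\|_{\sigma,p}$. For $k\le j$,
$$
|g_k|\le CM(\fl P_jv)+C2^{j\sigma}M(v-P_jv).
$$
These two facts and (2.2) give
\begin{equation}
\|P_jv\|_{\sigma,p}+2^{j\sigma}\|v-P_jv\|_p+\|G_j\|_p+\bigl\|\max_{k\le j}|g_k|\bigr\|_p\le CU_j.\tag{4.2}
\end{equation}

\medskip
\noindent\textbf{Step 1: A local decomposition.}
Given $x_0$ and $r=2^{-j}$, write $\overline z(x)=r^{-\sigma}z(x_0+rx)$. When they act on rescaled functions, the operators $L_\alpha$ are understood to have the kernels $r^{n+\sigma}K_\alpha(x_0+rx,ry)$. In both sets of variables, $L^0_\alpha$ is $L_\alpha$ frozen at the base point. Define
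\begin{equation}
w=\chi_{3,4}\cdot(\overline v-\overline{P_jv}),\qquad R=\overline v-w.\tag{4.3}
\end{equation}

\begin{lemma}
For $L\in\Lz$ and $i\ge j$,
\begin{gather}
\|w\|_*+[LR]_{C^\gamma(B_2)}\le CG_j(x_0),\tag{4.4}\\
\sup_{B_2}\D R\le CG_j(x_0)+\min\bigl\{C\sqrt j\,G_j(x_0),\ \D V_j(x_0)\bigr\},\tag{4.5}\\
\|w*\rho_{2^{j-i}}\|_{\sigma,q}\le CM_qG_i(x_0).\tag{4.6}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi=\chi_{3,4}$, and let $z_k=\overline{\Delta_{j+k}v}$ for $k\ge-j$. Then $z_k$ has spectrum in $\overline B_{2^{k+1}}$, and $Mz_k(x)=2^{-k\sigma}a_{j+k}(x_0+rx)$. Moreover,
$$
w=\sum_{k\ge1}\chi z_k,\qquad R=\sum_{k\le0}z_k+\sum_{k\ge1}(1-\chi)z_k.
$$
For $k\le0$, (2.3) gives $\D z_k+2^{-k}\D(Dz_k)\le Ca_{j+k}(x_0)$ in $B_2$. For $k\ge1$, the identity $z_k=P_{k+1}z_k$ gives
$$
\|z_k\|_{L^1_\sigma}+2^{-k}\|Dz_k\|_{L^1_\sigma}\le CMz_k(0)=C2^{-k\sigma}a_{j+k}(x_0).
$$
By (2.1), the same bound holds in $B_2$ for $\D((1-\chi)z_k)+2^{-k}\D(D((1-\chi)z_k))$. Now
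$$
\sum_{k\le0}2^ka_{j+k}+\sum_{k\ge1}2^{-k(\sigma-\gamma)}a_{j+k}\le CG_j.
$$
Using $\min\{1,2^k|e|\}\le2^{k\gamma}|e|^\gamma$, we obtain $\|w\|_*\le CG_j(x_0)$ and
\begin{equation}
\int_{\R^n}\frac{|\delta R(x,y)-\delta R(x',y)|}{|y|^{n+\sigma}}\,dy\le CG_j(x_0)|x-x'|^\gamma\qquad(x,x'\in B_2).\tag{4.7}
\end{equation}
This proves (4.4).

The first bound in (4.5) follows from $\sum_{k\le j}a_k\le\sqrt{j+1}\,G_j$. For the second, (4.7) gives $\D R\le\D(R*\rho)(0)+CG_j(x_0)$ in $B_2$. It remains to note that $R*\rho=\overline{V_j}-w*\rho$ and $\D(w*\rho)\le C\|w\|_1$.

To prove (4.6), let $\nu=i-j$ and $\widetilde a_k=1_{B_4}\,a_{j+k}(x_0+r\,\cdot)$. By (2.3), for $k\ge1$,
$$
|\chi z_k|+4^{-k}|D^2(\chi z_k)|\le C2^{-k\sigma}\widetilde a_k.
$$
For $l\ge1$, the kernel of $\Delta_l$ is $4^{-l}$ times the Laplacian of an $L^1$-normalized dilate of a fixed Schwartz function. That Laplacian can be moved to $\chi z_k$ or to the mollifier. Hence, for all $l\ge0$,
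\begin{align*}
2^{l\sigma}\bigl|\Delta_l\bigl((\chi z_k)*\rho_{2^{-\nu}}\bigr)\bigr|&\le C2^{(l-k)\sigma}\min\{1,4^{k-l},4^{\nu-l}\}M\widetilde a_k\\
&\le C2^{-c|l-k|}\,2^{-(\sigma-2\gamma)(k-\nu)^+}M\widetilde a_k,
\end{align*}
where $c=\min\{2\gamma,2-\sigma\}$. By (2.2), Young's inequality for sequences and the vector-valued maximal inequality, the left side of (4.6) is at most $C\|G_i(x_0+r\,\cdot)\|_{L^q(B_4)}$.
\end{proof}

\medskip
\noindent\textbf{Step 2: Freezing the kernels.}
From now on $I,f,h$ are as in Theorem~1.2, and we set $h=0$ outside $B_{7/4}$. We assume that, for an open set $\Omega\subset B_{7/4}$ and a constant $b\ge0$,
\begin{equation}
-h-b\le Iv\le f+b\quad\text{in }\Omega.\tag{4.8}
\end{equation}
Put
$$
Z_i=M_q\Bigl(G_i+\max_{k\le i}|g_k|+Mh\Bigr)+b.
$$
These functions increase with $i$. By (4.2),
\begin{equation}
\|MZ_i\|_{L^p(B_2)}\le C(U_i+\|h\|_p+b).\tag{4.9}
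\end{equation}
Below, $\kappa_j$ denotes a positive sequence decreasing to $0$ that depends on the same quantities as $C$. The symbol $o_j$ denotes such a sequence that may also depend on $f$ and $h$, but not on $v$, $b$ or $\Omega$.

The next lemma is the only place where (1.4), or the Pucci structure, enters the proof of (1.6).

\begin{lemma}
If $r=2^{-j}$, $B_{3r}(x_0)\subset\Omega$ and $i\ge j$, then for all $\alpha$,
$$
\omega(2r)\sup_{B_2}\D R+r^{-n}\int_{B_r(x_0)}|(L_\alpha-L^0_\alpha)V_i|\le\kappa_jZ_i(x_0).
$$
\end{lemma}

\begin{proof}
Assume (1.4). Since $\omega$ is monotone, $\sqrt j\,\omega(2^{1-j})\to0$. So (4.5) bounds the first term. In rescaled variables, $\overline{V_i}=w*\rho_t+R*\rho_t$ with $t=2^{j-i}$, and
$$
|(L_\alpha-L^0_\alpha)(R*\rho_t)|\le\Lambda\omega(r)\sup_{B_2}\D R\quad\text{in }B_1.
$$
Let $\pi$ be the nearest-point projection onto $\overline B_1$. Apply Lemma~2.3 to the rescaled kernel $K_\alpha(\pi x,y)-K_\alpha(0,y)$, with $\omega_1=\Lambda\omega(r\,\cdot)$. By (4.6),
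$$
\|(L_\alpha-L^0_\alpha)(w*\rho_t)\|_{L^1(B_1)}\le C\Bigl(\sum_{k\ge j}\omega(2^{-k})^2\Bigr)^{1/2}M_qG_i(x_0).
$$
The sum tends to $0$ as $j\to\infty$.

Assume instead that $I$ is of Pucci type. Then $Lv\ge-h-b$ in $\Omega$ for every translation-invariant $L$ with ellipticity constants $\lambda_0,\Lambda_0$. Mollify, and take the infimum over these $L$. At points $x$ with $B_{2^{-i}}(x)\subset\Omega$ we get
$$
-\frac{\lambda_0+\Lambda_0}{2c_{n,\sigma}}\,g_i-\frac{\Lambda_0-\lambda_0}2\,\D V_i\ge-h*\rho_{2^{-i}}-b,
$$
and therefore
\begin{equation}
\D V_i\le C(|g_i|+Mh+b).\tag{4.10}
\end{equation}
The same holds with $j$ in place of $i$. By (4.5) and (4.10), both terms in the lemma are at most $C\omega(2r)Z_i(x_0)$.
\end{proof}

\medskip
\noindent\textbf{Step 3: Mollifying the equation.}

\begin{lemma}
If $r=2^{-i}$ and $B_{3r}(x_0)\subset\Omega$, then for all $\alpha$,
$$
L_\alpha V_i(x_0)\ge-h(x_0)-b-\kappa_iZ_i(x_0)-o_i.
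$$
\end{lemma}

\begin{proof}
Use (4.3) with $j=i$. Put
$$
A=Z_i(x_0)+\sup_{B_{7/4}}(|f|+h)+1,\qquad\mu=\inf_\alpha L^0_\alpha R(0).
$$
By (4.4) and Lemma~4.2, $|L_\alpha R-L^0_\alpha R(0)|\le CA$ in $B_2$. So (4.8) implies
$$
\M^+w\ge-\mu-CA,\qquad\M^-w\le-\mu+CA\qquad\text{in }B_2.
$$
Lemma~2.1(i), applied to $\pm w$, gives $|\mu|\le CA$. By (B), the function $w'=\chi_{5/4,3/2}\,w$ satisfies $\|w'\|_{C^\gamma(\R^n)}\le CA$.

Let $R'=\overline v-w'$. By (2.1), (4.4) and Lemma~4.2,
$$
[L^0_\alpha R']_{C^\gamma(B_1)}\le CA,\qquad|(L_\alpha-L^0_\alpha)R'|\le C(\kappa_i+\omega(r))A\quad\text{in }B_1.
$$
Hence
$$
L_\alpha w'\ge-\sup_{B_r(x_0)}h-b-C(\kappa_i+\omega(r))A-L^0_\alpha R'\quad\text{in }B_1.
$$
Divide by $CA$ and apply Lemma~2.4 with $\tau=\Lambda\omega(r)$. Since $L_\alpha V_i(x_0)=L_\alpha(w'*\rho)(0)+\int\rho L^0_\alpha R'$, we obtain
$$
L_\alpha V_i(x_0)\ge-\sup_{B_r(x_0)}h-b-C\bigl(\kappa_i+\omega(r)^{\gamma/3}\bigr)A.
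$$
The lemma follows from the uniform continuity of $h$ in $B_{7/4}$, after enlarging $\kappa_i$.
\end{proof}

\medskip
\noindent\textbf{Step 4: The oscillation of $g_J$.}

\begin{proposition}
For each $\eta\in(0,1)$ there are $c_\eta\in(0,1)$ and $C_\eta$ with the following property. For every $J$ there is a function $\Phi\ge0$ with
$$
\|\Phi\|_{L^p(B_2)}\le\eta U_J+C_\eta\bigl(\|h\|_p+\|\N f\|_{L^p(B_2)}+b+o_J\bigr)
$$
such that $\osc(g_J;B_\varrho(x_0))\le\Phi(x_0)$ whenever $B_d(x_0)\subset\Omega$, $d\le1$ and $\max\{\varrho,2^{-J}\}\le c_\eta d$.
\end{proposition}

\begin{proof}
Let $\theta\le1/100$ be dyadic, and let $\eps=2^{-\nu}$ and $\tau$ be given by Proposition~3.1. Take $j_0$ with $\Lambda\omega(2^{-j_0})\le\tau$. For a large constant $C_0$, define
$$
A=C_0M_qG_J+C_0\tau^{-1}\bigl(Mh+\N f+b+o_J+\kappa_{j_0}MZ_{J+\nu}\bigr).
$$
Suppose that $A(x_0)<\infty$, and that $r=2^{-j}$ satisfies $j\ge j_0$, $4r\le d$ and $2^{-J}\le\theta r$. We check the hypotheses of Proposition~3.1 for the decomposition (4.3), divided by $A(x_0)$, with $t=2^{j-J}$.

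Condition (3.1) follows from (4.4) and (4.6). For (3.2), let $i\in\{J,J+\nu\}$. Apply Lemma~4.3 at each point of $B_r(x_0)$, and then Lemma~4.2. This gives
$$
r^{-n}\int_{B_r(x_0)}(L^0_\alpha V_i)^-\le C\bigl(Mh+b+o_J+\kappa_{j_0}MZ_{J+\nu}\bigr)(x_0)\le\tau A(x_0).
$$

For (3.3), choose $\psi\in C_c^2(\R^n)$ with $I\psi\ge f$ in $B_r(x_0)$ and $\|\overline\psi\|_1\le\N f(x_0)+o_J$. The operator $I$ is superadditive, so (4.8) gives $I(v-\psi)\le b$ in $B_r(x_0)$. By Lemma~4.2, the function $\widetilde w=w-\overline\psi$ satisfies
$$
\inf_\alpha\bigl(L_\alpha\widetilde w+L^0_\alpha R\bigr)\le b+\Lambda\kappa_jZ_J(x_0)\le\tau A(x_0)\quad\text{in }B_1.
$$
Also $\|\widetilde w-w\|_1\le\tau A(x_0)$.

Proposition~3.1 now gives $\osc(g_J;B_{\theta r}(x_0))\le C\theta^{\gamma/2}A(x_0)$. Take $c_\eta=\theta2^{-j_0-3}$. Comparing with the next dyadic radius, we get
\begin{equation}
\osc(g_J;B_\varrho(x_0))\le C\theta^{\gamma/2}A(x_0)\qquad\text{for }2^{-J}\le\varrho\le c_\eta d.\tag{4.11}
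\end{equation}

Now let $\varrho<2^{-J}$. By (4.4) with $j=J$, the seminorm of $g_J(x_0+2^{-J}\cdot)$ in $C^\gamma(B_1)$ is at most $CG_J(x_0)$. Combining this with (4.11) at radius $2^{-J}$ gives
$$
\osc(g_J;B_\varrho(x_0))\le C\min\bigl\{(2^J\varrho)^\gamma,\ (2^J\varrho)^{-n}\theta^{\gamma/2}\bigr\}A(x_0)\le C\theta^cA(x_0),
$$
where $c=\gamma^2/(2n+2\gamma)$. We may thus take $\Phi=C\theta^cA$. By (4.1), (4.2) and (4.9),
$$
\|\Phi\|_{L^p(B_2)}\le C\theta^c\bigl(1+\tau^{-1}2^{\sigma\nu}\kappa_{j_0}\bigr)U_J+C_\theta\bigl(\|h\|_p+\|\N f\|_{L^p(B_2)}+b+o_J\bigr).
$$
Choose first $\theta$ and then $j_0$ so that the coefficient of $U_J$ is at most $\eta$.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

By (1.5), Theorem~1.1 is Theorem~1.2 with $h=f^-$. To prove (1.6), set
$$
E=\|h\|_{L^p(B_2)}+\|\N f\|_{L^p(B_2)}+\|u\|_{L^1_\sigma}.
$$
By (B), $u\in C^{4\gamma}(B_{7/4})$. For $m\ge1$, let $s_m=\frac32-2^{-m-1}$ and $\chi_m=\chi_{s_m,\,s_m+2^{-m-3}}$, chosen with $|D^l\chi_m|\le C2^{ml}$ for $l\le3$. Put $v_m=\chi_mu$.

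Fix $m$ and $\eta$. By (2.1), the function $v=v_{m+1}$ satisfies (4.8) with
$$
\Omega=B_{s_{m+1}-2^{-m-4}},\qquad b=C2^{m(n+\sigma)}\|u\|_{L^1_\sigma}.
$$
Let $d=2^{-m-5}$ and $2^{-J}\le c_\eta d$. Cover $\supp\chi_m$ by nonoverlapping cubes $Q$ of diameter $c_\eta d$, each of which meets it. Every point $x_0$ of these cubes satisfies $B_d(x_0)\subset\Omega$.

By Proposition~4.4, the sharp maximal function of $g_J$ relative to $Q$ is at most $C\Phi$. The Fefferman--Stein inequality on a cube \cite[Section~6.3]{GM} then gives
$$
\|g_J-(g_J)_Q\|_{L^p(Q)}\le C\|\Phi\|_{L^p(Q)},
$$
where $(g_J)_Q$ is the mean over $Q$. At the cost of a larger $C$, this mean may be replaced by $\int g_J\phi_Q$, where $\phi_Q$ is a smooth bump adapted to $Q$ with integral $1$. We have
$$
\Bigl|\int g_J\phi_Q\Bigr|=\Bigl|\int V_J\fl\phi_Q\Bigr|\le C_\eta2^{m(n+\sigma)}\|v\|_1.
$$
Summing over $Q$, we obtain
$$
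\|\chi_mg_J\|_p\le C\eta U_J(v)+C_\eta2^{m(n+\sigma)}(E+o_J).
$$
Now use Lemma~2.2 and the inequality $\|z\|_{\sigma,p}\le C\|\fl z\|_p+C\|z\|_1$. They give
\begin{equation}
\|\chi_mV_J\|_{\sigma,p}\le C\eta U_J(v)+C_\eta2^{Nm}(E+o_J),\tag{5.1}
\end{equation}
where $N$ depends only on $n$ and $\sigma$.

Next we move the cutoff inside the mollification. With $t=2^{-J}$, let
$$
Tz(x)=\int\rho_t(x-x')\bigl(\chi_m(x')-\chi_m(x)\bigr)z(x')\,dx',
$$
so that $Tv=v_m*\rho_t-\chi_mV_J$. The norm of $T$ is at most $C8^mt$ on $L^p$ and on $W^{2,p}$, and at most $C8^mt^{-1}$ from $L^p$ to $W^{2,p}$. By interpolation and (4.2),
$$
\|Tv\|_{\sigma,p}\le C8^mt\bigl(\|P_Jv\|_{\sigma,p}+t^{-\sigma}\|v-P_Jv\|_p\bigr)\le C8^m2^{-J}U_J(v).
$$
Hence there is $J_\eta$ such that, for $J\ge3m+J_\eta$, the right side of (5.1) also bounds $\|v_m*\rho_{2^{-J}}\|_{\sigma,p}$. Apply this with every $k\ge J$ in place of $J$, and use (4.1). We arrive at
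\begin{equation}
U_J(v_m)\le C_1\eta\,U_J(v_{m+1})+C_\eta2^{Nm}(E+o_J)\qquad(J\ge3m+J_\eta),\tag{5.2}
\end{equation}
with $C_1$ independent of $\eta$.

Fix $\eta$ with $C_1\eta\le2^{-N-10}$. For $l\ge J_\eta$, take $J=4l$ and iterate (5.2) over $m=1,\dots,l$. This gives
$$
U_{4l}(v_1)\le2^{-10l}U_{4l}(v_{l+1})+C(E+o_{4l}).
$$
By (4.1), $U_{4l}(v_{l+1})\le C2^{9l}\|u\|_{C^{4\gamma}(B_{7/4})}$. Letting $l\to\infty$, we conclude that $v_1\in H^{\sigma,p}$ and $\|v_1\|_{\sigma,p}\le CE$. Since $u-v_1$ vanishes in $B_{5/4}$, (2.1) now yields (1.6).

If $I$ is of Pucci type, apply (4.10) to $v_1$ with $\Omega=B_{9/8}$, and let $i\to\infty$. Fatou's lemma and (2.1) give $\|\D u\|_{L^p(B_1)}\le CE$.

It remains to prove (1.7). Let $v=u\in C_c^2(\R^n)$. Clearly $|Iu|\le\Lambda\D u$. Given a ball $B\ni x_0$ of radius $\varrho\le1$ contained in $B_2$, choose $r=2^{-j}\in[\varrho,2\varrho)$ and use (4.3). Since $\M^-(-\chi_{2,3})\ge1/C$ in $B_2$, the function $\psi$ defined by
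$$
\overline\psi=w-C\chi_{2,3}\sup_{B_2}\D R
$$
satisfies $I\psi\ge Iu$ in $B$ if $C$ is large. By (4.4), (4.5) and $\D V_j\le CM(\D u)$,
$$
\N(Iu)\le C\Bigl(\sum_ka_k^2\Bigr)^{1/2}+CM(\D u).
$$
By (2.2), the $L^p$ norm of the right side is at most
$$
C\bigl(\|u\|_{\sigma,p}+\|\D u\|_p\bigr)\le C\bigl(\|\D u\|_p+\|u\|_1\bigr).
$$
This completes the proof. \qed

\section{Construction of the counterexamples}

We prove Theorem~1.3. The kernels are of the form introduced in \cite{Liu}. The one-sided bound comes from a variant of the classical Riesz products. We may assume that $P$ is an integer, and constants may depend on it.

Let $T\ge16P$ be a power of $2$, and let $b_j(x)=\cos(T^jx_1)$. Take a radial $\phi\in C_c^\infty(\{1/2<|\xi|<2\})$ that equals $1$ for $3/4\le|\xi|\le5/4$. Define $q_j$ by $\widehat q_j(\xi)=|\xi|^\sigma\phi(T^{-j}\xi)$. These are dilates of one Schwartz function with integral zero, so
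$$
\sum_{j\ge1}|D^lq_j(y)|\le C_l|y|^{-n-\sigma-l}
$$
as in \cite[Lemma~2.2]{Liu}. Fix $d\in(0,1/2]$ so small that $d\sum_j|q_j|\le\frac12c_{n,\sigma}|y|^{-n-\sigma}$.

The operator $L_j$ with kernel $q_j$ is convolution with $q_j$. If a trigonometric polynomial $z$ has spectrum in $\{\frac34T^j\le|\xi|\le\frac54T^j\}$, then
\begin{equation}
L_jz=\fl z,\qquad L_iz=0\quad(i\ne j).\tag{6.1}
\end{equation}
We write $\langle\cdot\rangle$ for the mean over a period in $x_1$.

\medskip
\noindent\textbf{Step 1: Proof of (a).}
Let $d_j=d\,\omega(T^{-j})$, so that $d_j\to0$ and $\sum d_j^2=\infty$. Let $L$ have the kernel
$$
K(x,y)=c_{n,\sigma}|y|^{-n-\sigma}+\sum_{j\ge1}d_jb_j(x)q_j(y).
$$
Since $\omega$ is concave and nondecreasing, $d_j\min\{2,T^jr\}\le2d\,\omega(r)$. So (1.2) and (1.3) hold with $\lambda=c_{n,\sigma}/2$ and $\Lambda=2c_{n,\sigma}$.

Given $m$, take a large integer $\beta$. Set $t_j=1/2$ for $\beta<j\le\beta+m$, and $t_j=cd_j$ for $j>\beta+m$, where $c=c(P)\le1$ is small. Define
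$$
R_\beta=1,\qquad R_j=R_{j-1}\bigl(1+t_jb_j(1-d_jb_j)\bigr)>0.
$$
The degree of $R_{j-1}$ is at most $4T^{j-1}$. Hence (6.1) applies to $t_jb_jR_{j-1}$. For $k>\beta+m$, put
$$
g=\sum_{j=\beta+1}^kt_jb_jR_{j-1},\qquad u_m=(-\Delta)^{-\sigma/2}g.
$$
The sum defining $Lu_m$ telescopes:
$$
Lu_m=-\sum_{j=\beta+1}^k(1-d_jb_j)t_jb_jR_{j-1}=1-R_k\le1.
$$
Since $R_{j-1}^P$ has degree less than $T^j$, the mean of $R_j^P$ factorizes. For $j>\beta+m$ and small $c$,
$$
\frac{\langle R_j^P\rangle}{\langle R_{j-1}^P\rangle}=\bigl\langle(1+t_jb_j-t_jd_jb_j^2)^P\bigr\rangle\le1-\frac P2t_jd_j+Ct_j^2\le1-\frac c4d_j^2.
$$
As $\sum d_j^2=\infty$, we can choose $k$ with $\langle R_k^P\rangle\le1$.

If $\beta$ is large in terms of $m$, then, independently of $k$,
$$
\|u_m\|_\infty\le C\sum_{j>\beta}T^{-j\sigma}\|R_{j-1}\|_\infty\le C2^m\sum_{j>\beta}T^{-j\sigma}(1+2d_\beta)^{j-\beta}\le1.
$$
For such $\beta$ and $\beta<j\le\beta+m$, we may also assume that
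$$
\langle gb_j\rangle=\frac14\langle R_{j-1}\rangle=\frac14\prod_{\beta<i<j}(1-d_i/4)\ge\frac18.
$$
Sum over these $j$. H\"older's inequality and the $L^{p'}$ bound for lacunary sums (see \cite[Lemma~4.1]{Liu}) give
$$
m/8\le C\sqrt m\,\langle|g|^p\rangle^{1/p}.
$$
All these functions have period $2\pi T^{-\beta-1}$ in $x_1$. So the means of $|g|^p$ and $R_k^P$ over $B_1$ and $B_2$ are comparable to their means over a period. Therefore $\|Lu_m\|_{L^P(B_2)}\le C$ and $\|\fl u_m\|_{L^p(B_1)}\ge\sqrt m/C$.

\medskip
\noindent\textbf{Step 2: Proof of (b).}
Choose a trigonometric polynomial $\zeta(x_1)\ge0$ with
$$
\langle\zeta\rangle=1,\qquad\|\zeta-1\|_{L^p(B_1)}\ge m,\qquad\|(-\Delta)^{-\sigma/2}(\zeta-1)\|_\infty\le1.
$$
A Fej\'er kernel of high order and very short period has these properties. Let $T^\beta$ exceed the degree of $\zeta$. Let $I_m$ be the infimum over the kernels
$$
c_{n,\sigma}|y|^{-n-\sigma}+d\sum_{j>\beta}s_jq_j(y),\qquad|s_j|\le1.
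$$
Then $I_mu=-\fl u-d\sum_{j>\beta}|L_ju|$. Define $u$ with mean zero by
$$
\fl u=1-\zeta+\frac{\pi\zeta}{2dk}\sum_{j=\beta+1}^{\beta+k}b_j.
$$
By (6.1),
$$
I_mu=-1+\zeta\Bigl(1-\frac\pi{2k}\sum_{j=\beta+1}^{\beta+k}|b_j|\Bigr)-\frac{\pi\zeta}{2dk}\sum_{j=\beta+1}^{\beta+k}b_j.
$$
Let $k\to\infty$. By the ergodic theorem for $s\mapsto Ts$ on the circle, the averages of $|b_j|$ and of $b_j$ converge boundedly almost everywhere to $2/\pi$ and to $0$. Hence $I_mu\to-1$ and $\fl u\to1-\zeta$ in $L^P(B_2)$, while $\limsup_k\|u\|_\infty\le1$. Taking $u_m=u$ with $k$ large proves (b). \qed

\end{document}
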